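# Planar graphs are edge-intersection graphs of paths with two bends

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *unaligned bend-number* of a graph is the least $k$ such that its vertices can be represented by polygonal paths with at most $k$ bends, two vertices being adjacent exactly when their paths share a segment of positive length. We prove that the maximum unaligned bend-number of planar graphs is $2$. This answers a question of Heldt, Knauer and Ueckerdt, who obtained the upper bound $4$.

## 1 Introduction

Golumbic, Lipshteyn and Stern [5] introduced representations of graphs by grid paths in which adjacency means sharing a grid edge. For planar graphs, Biedl and Stern [3] showed that five bends per path suffice. Heldt, Knauer and Ueckerdt [8] lowered this to four and found a planar graph that needs three. Three bends are known to suffice for $4$-connected planar graphs [2,6].

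At the end of [8] the authors ask for the right bound when the paths may have arbitrary slopes. Pergel and Rzążewski [10] call such representations *unaligned*, and prove that the two-bend case is NP-hard to recognize. We write $ub(G)$ for the unaligned bend-number of $G$. As in [8], crossings in single points are ignored.

In Theorem 1 we show that $ub(G)\le 2$ for every planar graph $G$, and Proposition 1 shows that this is tight. By the example in [8], two bends do not suffice on the grid.

The segments on any one line form an interval graph. Theorem 1 therefore implies that planar graphs have interval-number at most $3$, which is the theorem of Scheinerman and West [11], with a corrected proof in [7]. It also implies that they have local track-number at most $3$, a question raised in [7,9]. Theorem 1 says in addition that the three intervals of each vertex can be joined end to end in the plane.

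We use several known ideas. The recursion over separating triangles and the notion of a displayed vertex are as in [7,8]. Cutting a triangulation along an induced path next to its boundary goes back to Whitney [13] and is used for string representations in [1,4]. Fixing a drawing by linear equations is in the spirit of Tutte [12]. What we add is a way of using the line of a vertex before its direction is known (Lemma 1), and a way of filling a triangle in which two paths start at the same point (Lemma 2).

## 2 Preliminaries

Every planar graph is an induced subgraph of a triangulation, so let $G$ be a plane triangulation. A triangle $\Delta$ is *non-empty* if it encloses a vertex. Its *piece* consists of $\Delta$ and its inside, with the insides of all other triangles in it deleted. Every triangle of the piece other than $\Delta$ bounds a face of the piece.

**Drawings.** A *drawing* consists of finitely many lines, called *tracks*, and of paths whose segments are assigned to tracks. Different tracks may coincide as lines, but only segments on the same track are said to overlap. A vertex is *displayed* on a segment of positive length that belongs to it and to no other vertex. An edge is displayed where exactly its two vertices overlap.

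A drawing is *plain* if the endpoints on each track are distinct and consecutive segments of a path are not parallel. Then every bend is a transversal crossing of two tracks, and moving the tracks slightly preserves the order of the endpoints on each of them. So we may put a plain drawing in general position, and then it is an unaligned representation.

**Folded drawings.** During the construction we allow several endpoints to lie at one point of a track. Such a *cluster* comes with a linear order that says how its endpoints will eventually be separated. Overlaps and displayed edges are read from this order, so a segment may have length zero.

Except for one vertex in Lemma 2, each vertex $v$ gets its own track $T_v$ for its middle segment. We call its two bends the *start* and the *end* of $v$. The point $(1-\lambda)\,\mathrm{start}+\lambda\,\mathrm{end}$ has *position* $\lambda$ on $T_v$.

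A vertex is *started* if only its first segment has been placed, and *finished* if its third segment has been placed too. The track of a started vertex has no direction yet. It may nevertheless carry clusters, all of which then have position $0$.

The positions of the clusters determine the bends through a square system of linear equations. Starting or finishing a vertex adds one unknown point, expresses it in terms of earlier ones, and does not affect the earlier equations. Hence the system stays nonsingular, and **a small change of positions causes a small change of the drawing**. All changes of position below are small enough to preserve nonsingularity and the finitely many non-incidences established so far. To *unfold* a drawing is to separate the endpoints of every cluster in this way.

**Ports and fans.** A finished vertex has a *base*, which is a track on which it is displayed. The base of $v$ is $T_v$ unless we say otherwise.

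A *port* $Z\to Y$ is an endpoint of a segment of $Z$ that lies in a segment of $Y$ and in no other segment. It is *open* if $Y$ is displayed on a segment that begins at the point of the port.

To *land* $v$ on $Y$ is to place the next end segment of $v$, with its bend, as a new cluster in a displayed part of the base of $Y$. This creates two open ports $v\to Y$.

Let $Z\to Y$ be a port and let $Z,d_1,\dots,d_k$ be consecutive neighbors of $Y$. To insert the *fan* $d_1,\dots,d_k$ is to add one segment for each $d_i$ to the cluster of the port. These segments lie inside $Y$, the segment of $d_1$ covers the port, and each later one covers the outer endpoint of its predecessor. The edges $Yd_i$ are then displayed. The port is replaced by $d_k\to Y$, which is open if the old port was. To *close* the fan towards a vertex $q$ is to stretch its last segment along $Y$ until it overlaps $q$. If $k=0$, we stretch the segment of $Z$.

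**Good triangles.** An endpoint $O$ of the middle segment of $v$ is *free* if $v$ is displayed on a segment of $T_v$ beginning at $O$, and $T_v$ is empty beyond $O$. A represented triangle is *good* if it is of one of the following kinds.

* It is *ported* if its vertices $X,Y,Z$ are displayed on three different tracks and there is an unused port $Z\to Y$ that is not on the track chosen for $X$ or for $Z$.
* It is *pinned at $O$* if its vertices $u,v,w$ are displayed on three different lines, $u$ is displayed on a segment beginning at $O$, and $O$ is a free endpoint of $v$. We also require that one of the edges $uv,uw$ is displayed in a cluster at $O$, on a track other than the one chosen for the remaining vertex.

Different good triangles will always use different ports and different free endpoints.

## 3 Completing regions

A *region* is a cycle in a piece together with its inside, where the edges of the cycle are represented and nothing inside has been drawn. A *chord* is an edge inside the region that joins two boundary vertices. We use two types of regions.

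* **Type A.** The boundary is $Y,a_1,\dots,a_k,X,b_1,\dots,b_l,Z$. The paths $P=(Y,a_1,\dots,a_k,X)$ and $R=(X,b_1,\dots,b_l,Z)$ have no chords. There is a port $Z\to Y$. We call $X$ the *apex*.
* **Type B.** The boundary is $Y,a_1,\dots,a_k,X,V,Z$. The path $P$ has no chords, and no chord joins two of $X,V,Z,Y$. There are ports $X\to V$, $V\to Z$ and $Z\to Y$.

Here $k,l\ge0$. The vertices written in capitals are finished and the others are started. All $a_i$ start at one point $p$, and all $b_i$ start at one point $p'$. The ports are unused and open, and the first vertex of each port is displayed on some other track than that of the port.

Let $o,\omega,\pi$ be the points of the ports $Z\to Y$, $V\to Z$, $X\to V$. Those of $o,\omega,\pi,p,p'$ that exist are the *points of the region*.

We keep a finite set of *forbidden* lines, which includes all lines in use. A region is in *general position* if the following hold.

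1. Its points are distinct, and no three are collinear.
2. Its finished vertices have distinct lines as bases. The base of such a vertex contains no point of the region, except possibly the points of the ports and paths ($P$, $R$) to which the vertex belongs.
3. In type B, the lines $p\omega$ and $o\pi$ are not forbidden.

To *complete* a region is to finish all its vertices and represent all its edges so that all its faces are good.

**Lemma 1.** *Every region in general position can be completed. The newly determined lines are pairwise distinct and not forbidden, and no previously placed point moves.*

*Proof.* We use induction on the number of faces.

Landing points are chosen generically on the base. Thus the new point lies on no other line spanned by earlier points. If a started vertex lands on a base that misses its start, then its line is new and contains no earlier point other than its start. Condition 2 guarantees that the base misses the start in all landings below. For regions produced by landings, conditions 1–3 follow from this genericity and from the same conditions for the given region.

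**Step 1: chords at finished vertices.**

In type A, suppose a chord joins $Y$ or $Z$ to a vertex $y$. Then $y$ is started, and we land it on the other end of the chord. The chord cuts the region into two regions of type A. One has the old port and apex $y$. The other has a port of $y$ and apex $X$.

In type B, suppose first that $Z$ has a chord, and let $y$ be its neighbor on $P$ closest to $X$. Insert the neighbors of $Z$ that follow $V$, up to and including $y$, as a fan at $V\to Z$. This finishes $y$ on the line $p\omega$, which is allowed by condition 3 and misses $o$ and $\pi$ by condition 1. Two regions of type A with apex $y$ remain, with ports $X\to V$ and $Z\to Y$.

If $Z$ has no chord but there is a chord $Vy$, land $y$ on $V$. This leaves a region of type B with $y$ in place of $X$, which we complete first, and a region of type A with port $X\to V$ and apex $y$.

**Step 2: chords between started vertices.**

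These occur only in type A. Let $yt$ be the one closest to the edge $YZ$, with $y\in P$ and $t\in R$. Finish $t$ inside the middle segment of $y$, in a cluster of position $0$. For the moment the line of $t$ is $pp'$. It misses $o$ and differs from the bases of $Y$ and $Z$. Hence the part containing $YZ$ is a region of type A in general position, with apex $t$ and with $y$ still started. Complete it, forbidding also $pp'$.

Now move the cluster of $t$ to a small positive position on $T_y$. The line of $t$ becomes close to, but different from, $pp'$, so it is new. It misses $p$, and $T_y$ misses $p'$. The other part is therefore a region of type A in general position, with port $t\to y$ and apex $X$. Complete it.

**Step 3: no chords.**

If $Y$ has no inner neighbor, the region is a single face, and this face is ported. Otherwise the inner neighbors of $Y,a_1,\dots,a_k$ form a walk from a neighbor of $Z$ to a neighbor of $X$. Let $Q=(Z,\dots,e)$ be a shortest path that starts at $Z$, continues with one or more of these vertices, and ends at a neighbor $e$ of $X$. Then $Q$ has no chords, and $e$ is the only neighbor of $X$ on $Q-Z$.

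Let $s$ be the last neighbor of $Y$ on $Q$. Insert the vertices of $Q-Z$ up to $s$ as a fan at $Z\to Y$. There are three cases.

* **(a)** $s$ is adjacent to some $a_i$. Then $s\neq Z$, and we call $s$ the *owner*.
* **(b)** $s=e$, and $s$ is adjacent to no $a_i$. There is no owner.
* **(c)** Otherwise the successor $r$ of $s$ on $Q$ is the owner. If $s=Z$, land $r$ on $Z$. If $s\ne Z$, start $r$ inside the middle segment of $s$, at position $0$.

*The strip.* On the owner's track we lay out the rest of $Q$ as a chain of overlapping first segments. The chain overlaps the owner's middle segment at its start and leads away from that segment.

The neighbors on $Q$ of any $a_i$ form a subpath $q,\dots,q'$. We give $a_i$ a third segment from the unshared part of $q$ to the unshared part of $q'$. By planarity these segments can be taken disjoint and in the order of $P$. This *strip* represents the rest of $Q$ and all edges between $Q$ and the $a_i$, and it displays the latter edges.

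Each vertex of the chain bends at its endpoint nearer to the beginning of the strip, and each $a_i$ bends at its farther endpoint. The endpoints in the segment of one $a_i$ form a cluster. So do the two endpoints of each remaining overlap along $Q$, and the last endpoint of $e$. The start of the owner belongs to no cluster; a cluster that would contain it is split there into two.

For now all these clusters have position $0$, and we postpone finishing the $a_i$. Thus all vertices of $Q-Z$ start at a common point $o^*$. It equals $o$ if $s\neq Z$, and is a generic point on the base of $Z$ otherwise.

*The far side of $Q$.* In type A, land $e$ on $X$. The part beyond $Q$ has type A, with port $e\to X$ and apex $Z$.

In type B, if $e$ is not adjacent to $V$, land $e$ on $X$. The part beyond $Q$ has type B, with $(e,X,V,Z)$ in place of $(X,V,Z,Y)$. Condition 3 concerns the line $o^*\pi$, which is allowed, and a generic line through $\omega$.

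If $e$ is adjacent to $V$, finish $e$ as a one-vertex fan at $X\to V$, on the line $o^*\pi$. Beyond the face $eXV$ there remains a region of type A, with port $V\to Z$ and apex $e$.

Complete this region, forbidding for the duration also the lines from $o^*$ to $p$ and, if $o^*\ne o$, to $o$. All vertices of $Q$ now have lines, and these lines miss $p$.

*Opening the strip.* In case (c) with $s\neq Z$, move the start of $r$ to a small positive position on $T_s$. Then give the clusters of the strip distinct and much smaller positions, in their prescribed order. Finish the $a_i$ that occur in the strip. Their lines join $p$ to distinct points of the owner's line, so they are distinct and new.

*The cells.* The edges between $P$ and $Q$ cut the area between these paths into cells. Cells with only one vertex on $P$ are faces that are already represented. We list the others, writing $a,a'$ for vertices of $P$ and $q,q'$ for consecutive vertices of $Q$.

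* The first cell, which contains $Y$. In case (a) it is $(Y,\dots,a,s)$, of type A with port $a\to s$ and apex $Y$. In case (b) it is $(Y,\dots,X,e)$, of type A with port $e\to Y$ and apex $X$. In case (c) it is $(Y,\dots,a,r,s)$, of type B with ports $a\to r$, $r\to s$, $s\to Y$.
* A later cell $(a,\dots,a',q)$, possibly with $a'=X$. It has type A, with port $a\to q$ and apex $a'$.
* A later cell $(a,\dots,a',q',q)$. Insert the inner neighbors of $q'$ as a fan at $a'\to q'$ and close it towards $q$. What remains has type A, with port $a\to q$ and apex $a'$.

These regions are in general position. Their new points are distinct points of the owner's line, and this line misses $p$. Each new point has been moved a small nonzero distance along a line that differs from the other bases involved, so it lies on none of them unless it belongs to that vertex.

In the type B cell, moreover, $\omega$ is the start of $r$, and $\pi$ is a different point of $T_r$. The line $T_r$ misses $o$ and $p$. Each of the lines $p\omega$ and $o\pi$ is generic or has been turned slightly off a fixed line, so condition 3 holds. Complete all the cells, beginning with the first.

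**The faces.** It remains to check the faces created by fans and strips.

Consider a face formed by a vertex $H$ and consecutive members $d,d'$ of a fan in $H$, where $d$ may be the vertex whose port received the fan. If $d'$ is finished in this fan or is the owner, then its port $d'\to H$ is never used, and the face is ported. Otherwise the start of $d'$ is free, and the face is pinned there with $v=d'$. We take $u=H$, which stays displayed next to the cluster because the port is open.

The exception is a closed fan in a cell $(a,\dots,a',q',q)$. There we take $u=d$, whose middle segment has an endpoint in the same cluster. The last face of such a fan is ported by $q'\to q$.

A face $aqq'$ of the strip is pinned at the start of $v=q'$. We take $u=a$ if $q$ is not the owner; then $a$ ends in the same cluster. We take $u=q$ if $q$ is the owner; then $q$ is displayed next to the cluster, since the port $a\to q$ there is open and no fan at it is closed.

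In each case the required edge at $u$ is displayed, and no port or free endpoint is used twice. ∎

## 4 Two-bend representation for planar graphs

We build the representation from the outside in, maintaining the following invariant.

**Invariant I.** *The drawing is plain, each path has at most two bends, and the drawing represents $G$ minus the insides of some triangles. Each of these triangles is ported.*

A ported triangle is a region of type A, so Lemma 1 applies to its piece. That lemma also produces pinned faces, which we must fill before unfolding. The next lemma does this. Its key point is that two lines through $O$ are both crossed, close to $O$, by any third line passing close to $O$.

**Lemma 2.** *Let $\Delta=uvw$ be a non-empty triangle, pinned at $O$, whose piece is not $K_4$. Then the piece of $\Delta$, possibly together with further pieces inside it, can be added to the folded drawing so that all non-empty faces are good. Of the existing tracks, the construction uses only displayed parts of $u,v,w$ and the part of $T_v$ beyond $O$.*

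*Proof.* Let $c,z,x$ be the common inner neighbors in the piece of $uv$, $uw$, $vw$, respectively. They are distinct. Choose a point $p$ inside the displayed segment of $v$ that begins at $O$. Choose a point $p'$ in a displayed part of $w$, off the lines of $u$ and $v$.

Represent the path of neighbors of $w$, from $z$ to $x$, in a cluster inside $w$ at $p'$. Represent the path of neighbors of $v$, from $x$ up to but excluding $c$, in a cluster inside $v$ at $p$. Start $z$ inside $u$, in a new cluster $K$ at $O$. Later we move $K$ slightly into the displayed segment of $u$. Thus $x$ and $z$ are finished.

If $c$ were started at $p$ and its edge to $u$ were represented, the rest would be a region of type A in general position, with $Y=u$, $a_1=c$, $X=x$ and $Z=z$. However, $c$ has no segments yet.

Call a region of either type *special* if it has this defect at $a_1=c$, if $Y=u$ has no chords, and if $Z$ has a free start in $K$. In type B we also require that there is no chord other than possibly $Zc$. We complete special regions by induction, following the proof of Lemma 1 and always ignoring an edge between $c$ and a vertex starting in $K$. All parts not containing $c$ are ordinary regions and are handled by Lemma 1.

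*Settling $c$.* By this we mean the following. Start $c$ at $p$ as the last member of the path in $v$, and land it on $u$ near $O$. Then insert the remaining neighbors of $u$ as a fan in $K$ and close this fan towards $c$.

Step 1 leaves one special region. So does Step 2, unless the chord is $ct$. In that case settle $c$ and land $t$ on $c$. Two ordinary regions of type A remain, each with a port $t\to c$, and with apexes $Z$ and $X$.

If $ZcX$ is a face of the current piece and is empty in $G$, settle $c$ and stop. If it is a non-empty face, add its piece to the region. Now the path $Q$ of Step 3 exists. Define $s$ and the cases (a)–(c) as before, ignoring the edge $sc$.

* In case (a), carry out Step 3 and settle $c$. The first cell becomes an ordinary region of type A, with port $a\to s$ and apex $c$.
* In case (b), and in case (c) with $r$ not adjacent to $c$, carry out Step 3. The first cell is special again.

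*The remaining case.* Suppose that $r$ is adjacent to $c$. Let $r=r_1,\dots,r_m$ be the neighbors of $c$ on $Q$ after $s$. The middle segment of $c$ will be a short segment of $T_r$ around the start of $r$.

Put the first segment of $r$ on $T_s$ so that it covers the start of $s$, with both endpoints at position $0$ for now. Represent $r_2,\dots,r_m$ as a fan in $c$ at the start of $r$. Then proceed as in Step 3 with $c$ and $r_m$ in the roles of $Y$ and $s$. There is one change: if $m=1$ and case (a) occurs, we lay the strip on $T_s$, with $s$ as its owner and $r$ as the first vertex of the chain.

All vertices of $Q-Z$ start at $O$. Complete the far side of $Q$ as in Step 3. Now $T_s$, $T_r$ and the lines of $u$ and $v$ are four distinct lines through $O$. Carry out the openings of Step 3, except those on $T_s$. Then make two further moves, each much smaller than the changes before it.

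1. Move $K$ to a point $O'\neq O$ of the displayed segment of $u$. The line $T_r$ now passes through $O'$. It crosses $T_v$ in a point $C_v$ close to $O$ and off the line of $u$.
2. Give the clusters on $T_s$ small distinct positions. The two endpoints of the first segment of $r$ then lie on opposite sides of the line of $u$. Choose as the bend of $r$ the one on the same side as $C_v$.

Now $T_r$ crosses the displayed segment of $u$ in a point $C_u\neq O'$, and the start of $r$ lies strictly between $C_u$ and $C_v$.

We draw $c$ with bends at $C_u$ and $C_v$. Its middle segment overlaps exactly $r_1,\dots,r_m$, and the port $r_m\to c$ is open. Its segment on $T_v$ runs from $C_v$ past $O$. We stretch the segment of its neighbor in the cluster at $p$ until it overlaps this segment. Since $O$ was a free endpoint of $v$, the vertex $c$ is displayed on $T_v$ beyond $O$, and we take $T_v$ as its base. The third segment of $c$ is a short segment inside $u$, from $C_u$ towards $O'$.

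Reverse the order of $K$ if necessary, so that the port $s\to u$ faces $C_u$. Insert the remaining neighbors of $u$ there as a fan and close it towards $c$. The rest of the cell $(u,c,r,s)$ has type A, with port $r\to s$ and apex $c$. It is in general position, because $T_r$ misses $O'$ and $T_v$ misses the point of the port.

The cells after $r_m$ are those of Step 3. Where a port $r\to c$ is used, we need $r$ to be displayed off $T_r$. In those cases no strip lies on $T_s$, so $r$ is displayed there. Complete all these regions by Lemma 1. Later small changes of position move $C_u$ and $C_v$ continuously, so they do not disturb $c$.

If instead $c$ was settled, we now move $K$ slightly into the displayed segment of $u$. In either case $T_z$ then differs from the line of $w$.

*The faces at $u,v,w$.* All other faces are good as in Lemma 1.

For a face at $v$ or at $w$, use the free endpoint at $p$ or $p'$ of whichever of its two other vertices comes first along the path from $x$. The face is pinned there, with $v$ or $w$ in the role of $u$.

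The neighbors of $u$ form a path $z=f_0,f_1,\dots,f_j,c$. The last face is ported by $c\to u$. All $f_i$ start in $K$, and at most one of them, namely the last vertex $s$, has lost its free start. So each of the other $j$ faces can be given the free start of one of its own two vertices $f_i$. These faces are pinned, since $u$ is displayed on the side of $K$ away from $c$. ∎

**Lemma 3.** *Let $\Delta$ be a non-empty triangle that is either pinned, or ported in a plain drawing. Then paths with at most two bends can be added so that they are unfolded, and so that $G$ is represented inside $\Delta$ except for the insides of some ported triangles. We assume in the pinned case that the piece of $\Delta$ is not $K_4$.*

*Proof.* We use induction on the number of vertices inside $\Delta$. If $\Delta$ is ported, put the drawing in general position. Then $\Delta$ is a region of type A in general position, and we apply Lemma 1. If $\Delta$ is pinned, apply Lemma 2. This gives a folded drawing in which all non-empty faces are good.

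Suppose a face $uvw$ is pinned at $O$ and its piece is $K_4$, with inner vertex $y$. Let $uh$ be the edge displayed at $O$ and let $h'$ be the remaining vertex. Start $y$ inside this displayed edge, in the cluster at $O$, and land it generically on $h'$. The two faces containing $yh'$ are ported by the two ports $y\to h'$. The face $uhy$ is pinned at $O$, with $y$ in the role of $v$.

The track $T_y$ may coincide with the line of $h'$ for now. After generic unfolding the start of $y$ is off that line, so both bends of $y$ are proper. Repeat this until no pinned face has piece $K_4$.

Now fill the non-empty pinned faces by induction. Filling one of them uses up its free endpoint and leaves all vertices displayed. It also leaves intact every displayed segment needed by another face, with one exception. In a closed fan of Step 3, a vertex plays $v$ for one face and $u$ for the next, at the same point. There we fill the faces from last to first.

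Finally, unfold the clusters of the present step. The paths added by induction are attached by transversal crossings, so a sufficiently small unfolding preserves all their overlaps and ports. ∎

**Theorem 1.** *Every planar graph $G$ satisfies $ub(G)\le2$.*

*Proof.* Let $XYZ$ be the outer triangle of the triangulation. Draw $Y$ as a single segment. Give $Z$ a segment inside $Y$ and a second segment on a new track. Give $X$ end segments inside displayed parts of $Y$ and $Z$, joined by a middle segment. Then Invariant I holds, with port $Z\to Y$.

Lemma 3 preserves the invariant and adds at least one vertex. Eventually all of $G$ is represented, and putting the tracks in general position gives the theorem. ∎

**Proposition 1.** $ub(K_{2,9})\ge2$.

*Proof.* Suppose one bend suffices, and let $u,v$ be the two vertices of degree $9$. Each of the other nine paths overlaps a segment $\sigma$ of $u$ and a segment $\tau$ of $v$. Fix one of the at most four pairs $(\sigma,\tau)$.

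If $\sigma$ and $\tau$ are collinear, such a path overlaps both with a single segment, and any two such paths overlap each other. Otherwise such a path bends where the two lines cross and follows one of the two rays of the line of $\sigma$, so among any three such paths two overlap. Hence there are at most eight of these paths, a contradiction. ∎

Theorem 1 and Proposition 1 together answer the question from [8].

**Theorem 2.** *The maximum unaligned bend-number of planar graphs is exactly $2$.*

## 5 Conclusions

Our construction chooses a new slope for almost every vertex, so it gives no bound for grid paths. Two slopes are too few for two bends [8], and general unaligned two-bend graphs on $n$ vertices can require $\Omega(\sqrt n)$ slopes [10]. Does some fixed number of slopes suffice to represent every planar graph with two bends per path?

## References

1. T. Biedl and M. Derka, *1-string $B_2$-VPG representation of planar graphs*, arXiv:1411.7277.
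2. T. Biedl and C. Pennarun, *4-connected planar graphs are in $B_3$-EPG*, arXiv:1710.04583.
3. T. Biedl and M. Stern, *On edge-intersection graphs of $k$-bend paths in grids*, Discrete Math. Theor. Comput. Sci. 12 (2010), 1–12.
4. J. Chalopin, D. Gonçalves and P. Ochem, *Planar graphs have 1-string representations*, Discrete Comput. Geom. 43 (2010), 626–647.
5. M. C. Golumbic, M. Lipshteyn and M. Stern, *Edge intersection graphs of single bend paths on a grid*, Networks 54 (2009), 130–138.
6. D. Gonçalves, L. Isenmann and C. Pennarun, *Planar graphs as L-intersection or L-contact graphs*, arXiv:1707.08833.
7. G. Guégan, K. Knauer, J. Rollin and T. Ueckerdt, *The interval number of a planar graph is at most three*, arXiv:1805.02947.
8. D. Heldt, K. Knauer and T. Ueckerdt, *On the bend-number of planar and outerplanar graphs*, Discrete Appl. Math. 179 (2014), 109–119; arXiv:1112.3353.
9. K. Knauer and T. Ueckerdt, *Three ways to cover a graph*, Discrete Math. 339 (2016), 745–758.
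10. M. Pergel and P. Rzążewski, *On edge intersection graphs of paths with 2 bends*, arXiv:1711.05096.
11. E. R. Scheinerman and D. B. West, *The interval number of a planar graph: three intervals suffice*, J. Combin. Theory Ser. B 35 (1983), 224–239.
12. W. T. Tutte, *How to draw a graph*, Proc. London Math. Soc. 13 (1963), 743–767.
13. H. Whitney, *A theorem on graphs*, Ann. of Math. 32 (1931), 378–390.
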